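\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}

\title{Generating Matroid Circuits Through Prescribed Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The circuits of a matroid given by an oracle, as well as those containing one prescribed element, can be generated in incremental polynomial time. It has been open whether the circuits through one element can be generated with polynomial delay, and whether the circuits through two elements can be generated in incremental polynomial time.

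We answer both questions in the negative. In a matroid on $n$ elements, listing the $K$ circuits through one element may take $\Omega(K^2/n^2)$ queries with $K$ exponential in $n$, and the exponent $2$ of $K$ is optimal. For two elements, $2^{\Omega(n)}$ queries may be needed to list fewer than $n$ circuits. We also prove that generating all circuits with polynomial delay requires exponential memory. These bounds are unconditional and hold for randomized algorithms. In contrast, for matroids given by a matrix, we generate the circuits through two elements in randomized incremental polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Generating the circuits of a matroid is a basic enumeration problem. It includes listing the cycles or the minimal cuts of a graph, the minimal codewords of a linear code, and, by duality, the hyperplanes spanned by a point set. Seymour~\cite{Seymour94} showed that it can be solved in incremental polynomial time for matroids given by an oracle. Khachiyan, Boros, Elbassioni, Gurvich and Makino~\cite{KBEGM} proved the same for the circuits through a prescribed element. Their algorithm for all circuits stores the circuits found so far and applies the elimination axiom to pairs of them, so both its delay and its memory grow with the output.

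Three questions arise from these results. First, Strozecki~\cite{Strozecki11} asked for a polynomial delay algorithm for the circuits through one element when independence can be tested in polynomial time, and gave one for matroids of bounded branch-width represented over a finite field. Second, de Greef, Masroor, Peletier and Pendavingh~\cite{GMPP} needed the circuits through two elements in their study of reaction networks, and recorded as open whether these can be generated in incremental polynomial time. Third, the cycles of a graph can be generated with polynomial delay in polynomial space~\cite{ReadTarjan}, and one would like the same for matroids. Circuit generation is a standard example in the work on removing the growing delay and the exponential memory from saturation algorithms~\cite{CS19,MS19}. It is NP-hard to decide whether a prescribed set of unbounded size lies in a circuit~\cite{KBEGM}, but we know of no earlier lower bound that addresses any of the three questions.

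We show that for general matroids the answer to all three is negative. Up to factors polynomial in the size of the ground set, the worst-case number of oracle queries is linear in the output when no element is prescribed, quadratic when one is, and not bounded by any polynomial when two are. The linear bound in the first case cannot be attained with subexponential memory. The bounds for one and two elements persist, under standard hypotheses, when the oracle is replaced by an explicit program. For matroids given by a matrix, which is the case arising in~\cite{GMPP}, we answer the second question positively by a randomized algorithm. We do not decide whether all circuits can be generated with polynomial delay when exponential memory is allowed.

Our construction is related to the analysis of matroid Horn functions by B\'erczi, Boros and Makino~\cite{BBM}. They view circuits as implication rules, and determine which rules follow from the others in a simple binary matroid. A chord splits a circuit into two strictly smaller circuits that imply it, whereas a chordless circuit is needed in every representation. Both halves of this dichotomy have counterparts here. As the first implies, the circuits of the largest possible size are far from each other. This allows us to add one element so that any chosen subfamily of them becomes chordless, while the others become independent. In analogy with the second, an algorithm cannot infer these choices and has to ask about each of them. Lower bounds follow once there are many more such choices than circuits to be listed.

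The main tools are classical. Adding the element is an elementary lift in the sense of Crapo and Brylawski~\cite{Crapo,Brylawski}. Hiding a relaxed circuit-hyperplane in a binary spike is Seymour's method for showing that binary matroids cannot be recognized efficiently from an oracle~\cite{Seymour81}; see also~\cite{JensenKorte}. The memory bound follows the scheme of Borodin and Cook~\cite{BorodinCook}. Our contribution to the lower bounds is the construction of instances in which the output stays small.

Section~\ref{sec:preliminaries} collects the definitions and the known facts that we use. Section~\ref{sec:prescribed} treats circuits through one and two elements, and Section~\ref{sec:memory} the memory needed for all circuits. Explicitly given matroids are the subject of Section~\ref{sec:explicit}, and Section~\ref{sec:conclusions} lists the questions that remain.

\section{Preliminaries}
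\label{sec:preliminaries}

\paragraph{Basic notation.}
We write $[k]$ for $\{1,\dots,k\}$, and $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. The size of the ground set of the input matroid is denoted by $n$.

\paragraph{Matroids.}
All facts in this paragraph can be found in~\cite{Oxley}. A \emph{matroid} $\bM=(V,\cC)$ is given by its \emph{circuits}. These are nonempty sets, none containing another, that satisfy the \emph{elimination axiom}: for distinct $C_1,C_2\in\cC$ and $v\in C_1\cap C_2$, the set $(C_1\cup C_2)-v$ contains a circuit. For $A\subseteq V$, we denote by $\cC(\bM,A)$ the family of circuits containing $A$.

The rank function is denoted by $r_\bM$, and $\nu(X)=|X|-r_\bM(X)$ is the \emph{nullity} of $X$. For $v\in X$, the difference $\nu(X)-\nu(X-v)$ is $1$ if $v$ lies in a circuit contained in $X$, and $0$ otherwise. A set has nullity $1$ if and only if it contains exactly one circuit, and nullity at least $2$ if and only if it contains at least two. A circuit is \emph{spanning} if its size is $r_\bM(V)+1$. A matroid is \emph{simple} if all circuits have size at least $3$, and \emph{binary} if it is the column matroid of a matrix over $\mathrm{GF}(2)$.

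Let $\bM_1$ and $\bM_2$ be matroids on ground sets $V_1$ and $V_2$ of size at least $3$, where $V_1\cap V_2=\{e\}$ and $e$ is neither a loop nor a coloop in either matroid. Their \emph{$2$-sum} is a matroid on $(V_1\cup V_2)-e$. Its circuits are the circuits of $\bM_1$ and $\bM_2$ avoiding $e$, and the sets $(C_1\cup C_2)-e$ with $C_i\in\cC(\bM_i,\{e\})$. For $X_i\subseteq V_i-e$, the rank of $X_1\cup X_2$ is
\begin{equation}\label{eq:twosum}
\min\{r_{\bM_1}(X_1)+r_{\bM_2}(X_2),\ r_{\bM_1}(X_1+e)+r_{\bM_2}(X_2+e)-1\}.
\end{equation}
The $2$-sum of binary matroids is binary. We also need a theorem of Lehman.

\begin{lemma}[\cite{Lehman}, see {\cite[Section 4.3]{Oxley}}]\label{lem:lehman}
Let $e$ be an element of a connected matroid $\bM$, and let $\cC_e=\cC(\bM,\{e\})$. Every circuit avoiding $e$ equals $(C_1\cup C_2)\setminus\bigcap\{C\in\cC_e\mid C\subseteq C_1\cup C_2\}$ for some distinct $C_1,C_2\in\cC_e$. In particular, $\bM$ has at most $|\cC_e|^2$ circuits.
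\hfill$\Box$
\end{lemma}

\paragraph{Matroid Horn functions.}
Following~\cite{BBM}, we associate with $\bM$ the Horn function
\[
h_\bM=\bigwedge_{C\in\cC}\ \bigwedge_{v\in C}\bigl((C-v)\to v\bigr).
\]
It is shown there that these clauses are exactly the prime implicates of $h_\bM$, and that the true sets of $h_\bM$ are the closed sets of $\bM$. Generating $\cC(\bM,\{e\})$ therefore means generating the prime implicates with head $e$. A \emph{chord} of a circuit $C$ is an element outside $C$ that lies in its closure. If $C$ is chordless and $v\in C$, then no clause of another circuit derives a new element from $C-v$. Hence the clauses of $C$ do not follow from the remaining ones.

\paragraph{Generation algorithms.}
An algorithm \emph{generates} a family if it prints exactly the members of the family and halts. A randomized algorithm has to do so with probability at least $2/3$ on every input. An algorithm is \emph{output-polynomial} if its total time is polynomial in the input size and the size $K$ of the family. An algorithm that prints no set twice runs in \emph{incremental polynomial time} if, for every $k\geq0$, the time from the $k$th output to the next output or to termination is polynomial in the input size and $k$. It has \emph{polynomial delay} if this time is polynomial in the input size alone. In that case, the total time is at most $K+1$ times a polynomial.

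In Sections~\ref{sec:prescribed} and~\ref{sec:memory}, the input size is $n$ and the matroid is accessed through an oracle. Our lower bounds count queries to a \emph{rank oracle} and treat all other computation as free. They therefore hold for independence oracles as well.

\section{Circuits through prescribed elements}
\label{sec:prescribed}

The first theorem determines the query complexity for one prescribed element, up to a factor polynomial in $n$.

\begin{theorem}\label{thm:one}
\mbox{}
\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item\label{one:a} For every $m\geq5$, there is a matroid $\bM$ on $n=4m+1$ elements, with an element $e$ lying in $K\geq2^m$ circuits, on which every randomized algorithm for generating the circuits through one element makes at least $K^2/(3n^2)$ rank queries in expectation. In particular, no such algorithm has polynomial delay, regardless of its memory.
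\item\label{one:b} In every matroid, the $K$ circuits through a given element can be generated with $O(n^2+nK^2)$ independence queries.
\end{enumerate}
\end{theorem}

Part~\ref{one:b} follows easily from known results, and is included to show that part~\ref{one:a} is tight. With a second prescribed element, the problem becomes intractable.

\begin{theorem}\label{thm:two}
For every $m\geq5$, there is a matroid on $n=2m+2$ elements, with two elements lying in exactly $m$ common circuits, on which every randomized algorithm for generating the circuits through two elements makes at least $2^{m-1}/3$ rank queries in expectation. In particular, no such algorithm is output-polynomial.
\end{theorem}

Both lower bounds come from one construction. Let $\bB$ be a simple binary matroid on a ground set $U$, and let $\cS$ be the family of its spanning circuits. It was observed in~\cite[Section 4.1]{BBM} that two circuits of $\bB$ with $|C_1\setminus C_2|=1$ have different sizes. For spanning circuits, this has the following consequence.

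\begin{lemma}\label{lem:far}
Distinct $S_1,S_2\in\cS$ satisfy $\nu(S_1\cup S_2)\geq3$.
\end{lemma}
\begin{proof}
The symmetric difference of $S_1$ and $S_2$ is nonempty, has even size, and its columns sum to zero. As $\bB$ is simple, its size is at least $4$. Hence $|S_1\cup S_2|\geq|S_1|+2=r_\bB(U)+3$.
\end{proof}

Let $\bB^+$ arise from $\bB$ by adding a new element $e$ as a loop. In the following definition and lemma, $r$ and $\nu$ denote the rank and the nullity in $\bB^+$. Given any subfamily $\cR\subseteq\cS$, we define $\bB[\cR]$ on $U+e$ by declaring
\[
X\ \text{dependent}\quad\Longleftrightarrow\quad \nu(X)\geq2\ \text{ or }\ X\text{ contains a member of }\cS\setminus\cR.
\]
We say that $X\subseteq U+e$ \emph{probes} $S\in\cS$ if $S$ is the only circuit of $\bB^+$ contained in $X$. Every set probes at most one member of $\cS$.

\begin{lemma}\label{lem:lift}
For every $\cR\subseteq\cS$, the following hold.
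\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item\label{lift:a} $\bB[\cR]$ is a matroid. Each of its circuits is a member of $\cS\setminus\cR$, or the union of two distinct circuits of $\bB^+$ that are not in $\cS\setminus\cR$.
\item\label{lift:b} Its circuits through $e$ are the sets $C+e$, where $C$ is a circuit of $\bB$ that is not in $\cS\setminus\cR$.
\item\label{lift:c} If $X$ probes no member of $\cS$, then its rank in $\bB[\cR]$ does not depend on $\cR$. If $X$ probes $S$, then its rank depends only on whether $S\in\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{lift:a} Let $D$ be a minimal dependent set. If $D$ contains a member of $\cS\setminus\cR$, then it equals that member. Otherwise $\nu(D)\geq2$, so $D$ contains two circuits of $\bB^+$. Their union is dependent, and thus equals $D$. In both cases, $D$ is a nonempty union of circuits of $\bB^+$.

To verify the elimination axiom, let $D_1$ and $D_2$ be distinct minimal dependent sets. It suffices to show that $\nu(D_1\cup D_2)\geq3$, since removing one element then leaves nullity at least $2$. If both sets are in $\cS$, this is Lemma~\ref{lem:far}. Otherwise we may assume that $\nu(D_1)\geq2$. Take $u\in D_2\setminus D_1$. As $u$ lies in a circuit of $\bB^+$ inside $D_2$, we have
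\[
\nu(D_1\cup D_2)=\nu((D_1\cup D_2)-u)+1\geq\nu(D_1)+1\geq3.
\]

\ref{lift:b} The only circuit of $\bB^+$ containing $e$ is $\{e\}$, so by~\ref{lift:a} every circuit through $e$ has the stated form. Conversely, such a set $C+e$ has nullity $2$, while its proper subsets have nullity at most $1$ and contain no member of $\cS\setminus\cR$.

\ref{lift:c} Sets of nullity $0$ are independent in $\bB[\cR]$, and independent sets have nullity at most $1$. The rank of $X$ is therefore $r(X)$ or $r(X)+1$. We claim that it is $r(X)+1$ if and only if $X$ contains a circuit $C$ of $\bB^+$ that is not in $\cS\setminus\cR$. An independent subset of size $r(X)+1$ has positive nullity, so it contains such a circuit. Conversely, given $C$ and $v\in C$, extend $C-v$ to a basis of $X$ in $\bB^+$ and add $v$. The resulting set has size $r(X)+1$, and $C$ is the only circuit of $\bB^+$ in it, so it is independent in $\bB[\cR]$.

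The statement follows at once if $\nu(X)\leq1$. If $\nu(X)\geq2$, then $X$ has a subset of nullity exactly $2$. This subset contains two circuits of $\bB^+$, which by Lemma~\ref{lem:far} are not both in $\cS$. Thus the rank of $X$ is $r(X)+1$ for every $\cR$.
\end{proof}

The proof of~\ref{lift:c} shows that adding any element to a member of $\cS\setminus\cR$ increases its rank. These circuits, of which every other element was a chord in $\bB$, are thus chordless in $\bB[\cR]$. By the next lemma, they are as indispensable to an algorithm as they are to a representation of the Horn function.

\begin{lemma}\label{lem:probe}
Let $A$ be a set with $e\in A\subseteq S+e$ for all $S\in\cS$. A randomized algorithm that generates $\cC(\bB[\cR],A)$ for every $\cR$ makes at least $|\cS|/3$ queries on $\bB[\emptyset]$ in expectation, even if only its correct runs are charged.
\end{lemma}
\begin{proof}
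Fix $S\in\cS$, and run the algorithm with the same random bits on $\bB[\emptyset]$ and on $\bB[\{S\}]$. With probability at least $1/3$, both runs are correct. Their outputs then differ, because $S+e$ is a circuit only in the second matroid. By Lemma~\ref{lem:lift}\ref{lift:c}, the two runs coincide unless the first one probes $S$. Hence, with probability at least $1/3$, the run on $\bB[\emptyset]$ is correct and probes $S$. Summing over $S$ gives the bound.
\end{proof}

It remains to choose $\bB$. From now on, let $m\geq5$ and $W=2^{m-1}$. The \emph{binary spike} $\bS_m$ consists of a \emph{tip} $z$ and of \emph{legs} $L_i=\{p_i,q_i\}$ for $i\in[m]$. It is represented in $\mathrm{GF}(2)^m$, where $p_i$ is the $i$th unit vector, $z$ is the all-one vector, and $q_i=p_i+z$. A \emph{transversal} consists of one element from each leg. It is \emph{even} or \emph{odd} according to the number of elements $q_i$ in it, and there are $W$ transversals of each kind. The \emph{double spike} $\bD_m$ is the $2$-sum of two copies of $\bS_m$ along their tips.

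\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
\textbf{Matroid}&\textbf{Circuit}&\textbf{Size}&\textbf{Number}\\
\hline\hline
$\bS_m$&a leg and the tip&$3$&$m$\\
&two legs&$4$&$\binom m2$\\
&an odd transversal&$m$&$W$\\
&an even transversal and the tip (spanning)&$m+1$&$W$\\
\hline
$\bD_m$&any two of the $2m$ legs&$4$&$\binom{2m}2$\\
&an odd transversal of either copy&$m$&$2W$\\
&an even transversal and a leg of the other copy&$m+2$&$2mW$\\
&an even transversal of each copy (spanning)&$2m$&$W^2$\\
\hline
\end{tabular}
\caption{The circuits of the spike and of the double spike.}
\label{tab:circuits}
\end{table}

\begin{lemma}\label{lem:spike}
The matroids $\bS_m$ and $\bD_m$ are simple and binary, have ranks $m$ and $2m-1$, and their circuits are those in Table~\ref{tab:circuits}. The number $K_0$ of non-spanning circuits of $\bD_m$ satisfies $K_0\geq 2^m$ and $K_0+W\leq4mW$.
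\end{lemma}
\begin{proof}
Let $X$ be a set of elements of $\bS_m$, and let $c$ be the parity of $|X\cap\{z,q_1,\dots,q_m\}|$. The columns of $X$ sum to zero if and only if $|X\cap L_i|\equiv c\pmod 2$ for all $i$. For $c=0$, these sets are the unions of legs, with $z$ added when the number of legs is odd. For $c=1$, they are the transversals, with $z$ added when the transversal is even. The minimal nonempty sets among them are those in the table.

The circuits of $\bD_m$ follow from the definition of the $2$-sum, and its rank from~\eqref{eq:twosum}. Finally, $K_0=m(2m-1)+2(m+1)W$ and $2m-1\leq W$, so $K_0\geq2W$ and $K_0+W\leq(3m+3)W\leq4mW$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:one}}]
For~\ref{one:a}, take $\bM=\bD_m[\emptyset]$. By Lemmas~\ref{lem:lift}\ref{lift:b} and~\ref{lem:spike}, the element $e$ lies in $K=K_0$ circuits, and $2^m\leq K\leq nW$. Lemma~\ref{lem:probe} with $A=\{e\}$ gives at least $W^2/3\geq K^2/(3n^2)$ queries. Some correct run makes this many queries, so the delay is at least $K/(6n^2)$.

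For~\ref{one:b}, we first count the queries in the saturation algorithm for all circuits~\cite{Seymour94,KBEGM}. Find a basis $B$, and let $\cD$ consist of its fundamental circuits. As long as there are distinct $C_1,C_2\in\cD$ and $v\in C_1\cap C_2$ such that $(C_1\cup C_2)-v$ contains no member of $\cD$, shrink this dependent set to a circuit and add it to $\cD$. The basis and each circuit cost at most $n$ queries, so at most $n(|\cC|+1)$ queries are made.

At the end, $\cD$ is the circuit family of a matroid $\bM'$ in which $B$ is a basis. Suppose that $C\in\cC\setminus\cD$. Then $C$ is independent in $\bM'$, and extends to a basis $B'$ of $\bM'$. As $\cD\subseteq\cC$, the set $B'$ spans $\bM$. Since $|B'|=|B|$, it is a basis of $\bM$ containing $C$, which is impossible. Hence $\cD=\cC$.

The connected component of $e$ is determined by the fundamental circuits of one basis~\cite[Section 4.3]{Oxley}, so it can be found with $O(n^2)$ queries. It contains every circuit through $e$, and has at most $K^2$ circuits by Lemma~\ref{lem:lehman}. We run the above algorithm on this component and print the circuits that contain $e$.
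\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}}]
Take $\bS_m[\emptyset]$ and $A=\{e,z\}$. By Lemma~\ref{lem:lift}\ref{lift:b} and Table~\ref{tab:circuits}, the circuits containing $A$ are the $m$ sets $L_i\cup A$. Each of the $W$ spanning circuits of $\bS_m$ contains $z$, so Lemma~\ref{lem:probe} gives at least $W/3$ queries.
\end{proof}

\begin{remark}
For three prescribed elements, even the existence of a circuit is hard to decide. Delete $q_m$ from $\bS_m[\cR]$. The elements $e$, $z$ and $p_m$ then lie on a common circuit if and only if some member of $\cR$ contains $p_m$. There are $2^{m-2}$ spanning circuits containing $p_m$, and the proof of Lemma~\ref{lem:probe} gives a lower bound of $2^{m-2}/3$ queries.
\end{remark}

\section{Generating all circuits with limited memory}
\label{sec:memory}

The proof of Theorem~\ref{thm:one}\ref{one:b} shows that $O(n)$ queries per circuit suffice when no element is prescribed. We now show that any algorithm that comes close to this has to store an exponential amount of information.

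We use the branching program model. A \emph{program with $\tau$ steps and $s$ bits of memory} has at most $2^s$ states, one of which is initial. In each step, it chooses a rank query as a function of its state and the step number. As a function of these and the answer, it then prints any number of sets and moves to a new state. The output is write-only. A randomized program is a probability distribution over such programs. This covers every randomized oracle algorithm that has at most $2^s$ configurations and is stopped after $\tau$ queries: fix in advance a separate random string for each interval between queries, and pad short runs with dummy queries.

\begin{theorem}\label{thm:memory}
For every $m\geq5$, there is a family of matroids on $n=8m$ elements, each having between $W^2$ and $n^2W^2$ circuits, where $W=2^{n/8-1}$, with the following property. If a randomized program with $\tau$ steps and $s\geq n$ bits of memory generates the circuits of every member of the family, possibly with repetitions, then
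\[
\tau\cdot s\geq W^3/32.
\]
In particular, an algorithm that generates the circuits of every matroid with polynomial delay, or just with $n^{O(1)}$ queries per circuit on average, uses at least $2^{n/8}/n^{O(1)}$ bits of memory.
\end{theorem}

In terms of the number $K$ of circuits, the bound reads $\tau s=\Omega(K^{3/2}/n^3)$. The idea is to join two matroids whose circuits through $e$ are expensive to find. Every pair of such circuits gives a circuit of the $2$-sum, so a program that cannot store them has to find them many times. We need a standard estimate.

\begin{lemma}\label{lem:guess}
Let $\varphi$ be a uniformly random function from a finite set to $[W]$. Suppose that a deterministic strategy adaptively asks at most $Q$ questions of the form ``$\varphi(d)=y$?''. The probability that at least $j$ distinct questions are answered positively is at most $(3Q/(jW))^j$.
\end{lemma}
\begin{proof}
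We may assume that no question is repeated. The positions of the first $j$ positive answers determine all answers up to the last of them, and hence determine the $j$ questions asked at these positions. Any $j$ distinct equations $\varphi(d)=y$ hold simultaneously with probability at most $W^{-j}$. There are at most $\binom Qj\leq(3Q/j)^j$ choices for the positions.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:memory}}]
Take two disjoint copies $\bD^1$ and $\bD^2$ of the double spike. Numbering the even transversals, we write the spanning circuits of $\bD^i$ as $S_i(x,y)$ with $x,y\in[W]$. For a function $\varphi\colon[2]\times[W]\to[W]$, let
\[
\cR_i=\{S_i(x,\varphi(i,x))\mid x\in[W]\},
\]
and let $\bM_\varphi$ be the $2$-sum of $\bD^1[\cR_1]$ and $\bD^2[\cR_2]$ along $e$. By Lemma~\ref{lem:lift}\ref{lift:b}, the element $e$ is neither a loop nor a coloop in either of them.

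Put $K_1=K_0+W\leq4mW$. By Lemma~\ref{lem:lift}, each summand has $K_1$ circuits through $e$ and at most $W^2+\binom{K_1}2$ other circuits. Hence $\bM_\varphi$ has at most $2W^2+2K_1^2\leq n^2W^2$ circuits.

Call a triple $(i,x,y)$ \emph{true} if $\varphi(i,x)=y$. Call a set $S_1(x,y)\cup S_2(x',y')$ a \emph{candidate}, and say that it \emph{mentions} the triples $(1,x,y)$ and $(2,x',y')$. A candidate is a circuit of $\bM_\varphi$ if and only if both of its triples are true, so exactly $W^2$ candidates are circuits. Moreover, by~\eqref{eq:twosum} and Lemma~\ref{lem:lift}\ref{lift:c}, a rank query to $\bM_\varphi$ can be answered by asking whether at most two triples are true. Here we use that a set containing $e$ probes no spanning circuit.

Let $\varphi$ be uniformly random. By averaging, we can fix a deterministic program that is correct on $\bM_\varphi$ with probability at least $2/3$. We may assume that $\tau\leq W^3$. Divide the steps into $\lceil\tau/b\rceil$ consecutive \emph{blocks} of length at most $b=\lfloor sW/12\rfloor$, and note that $b\geq sW/24$. A pair consisting of a block and a state is \emph{productive} for $\varphi$ if, when the block is executed from that state, the printed candidates mention at least $2s$ distinct triples, all of them true.

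\begin{claim}\label{cl:productive}
A fixed pair is productive with probability at most $2^{-2s}$.
\end{claim}
\begin{proof}
Simulate the block by asking about at most $2b$ triples. If the printed candidates mention at least $2s$ distinct triples, ask about the first $2s$ of these as well. Since $W\geq12$, this takes at most $Q=2b+2s\leq sW/3$ questions. If the pair is productive, then at least $2s$ distinct questions are answered positively. Lemma~\ref{lem:guess} with $j=2s$ gives the claim.
\end{proof}

There are at most $W^32^s$ pairs, and $s\geq8m$. Some pair is therefore productive with probability at most $W^32^{-s}\leq2^{-5m}<2/3$. Thus there is a function $\varphi$ for which the program is correct and no pair is productive. On this input, all mentioned triples are true, so each block mentions fewer than $2s$ of them. A candidate is determined by one triple with $i=1$ and one with $i=2$. Hence each block prints at most $s^2$ distinct candidates, and
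\[
\lceil\tau/b\rceil\cdot s^2\geq W^2.
\]
If $s\leq W/2$, then $\tau/b\geq W^2/s^2-1\geq3W^2/(4s^2)$. Together with $b\geq sW/24$, this gives $\tau s\geq W^3/32$.

Suppose now that $s>W/2$. A correct run mentions exactly the $2W$ true triples. Simulating the whole program and then asking about $2W$ mentioned triples, we get from Lemma~\ref{lem:guess} that
\[
\frac23\leq\left(\frac{3(2\tau+2W)}{2W^2}\right)^{2W}.
\]
The base on the right must exceed $1/2$. Hence $\tau\geq W^2/6-W\geq W^2/12$, and $\tau s\geq W^3/24$.

The last statement of the theorem follows by substituting $\tau\leq n^{O(1)}W^2$.
\end{proof}

\begin{remark}
The hyperplanes of the dual of $\bM_\varphi$ are the complements of the circuits of $\bM_\varphi$. As the rank of $\bM_\varphi$ does not depend on $\varphi$, a rank query to the dual amounts to one rank query to $\bM_\varphi$. Theorem~\ref{thm:memory} thus also applies to hyperplane generation, that is, to the maximal nontrivial true sets of a matroid Horn function. For general hypergraph Horn functions, Zhu~\cite{Zhu} showed that these sets cannot be generated in output-polynomial time unless $\mathrm P=\mathrm{NP}$.
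\end{remark}

\section{Explicitly given matroids}
\label{sec:explicit}

In this section, the input contains a full description of the matroid. We denote the length of the input by $\ell\geq n$.

\subsection{Matroids given by a program}
\label{sec:program}

Suppose that the matroid is given by a Boolean straight-line program that decides independence. An algorithm may now inspect the program, but the lower bounds of Section~\ref{sec:prescribed} survive in a conditional form. We use the following consequence of the Strong Exponential Time Hypothesis (SETH)~\cite{IP}: for no $\delta>0$ can the satisfiability of a CNF $\Psi$ in $d$ variables be decided in time $2^{(1-\delta)d}|\Psi|^{O(1)}$.

\begin{theorem}\label{thm:program}
For matroids given by a program, the following hold for deterministic algorithms.
\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item\label{pr:a} Under SETH, there is no $\varepsilon\in(0,1]$ such that the $K$ circuits through one element can be generated in time $(K+1)^{2-\varepsilon}\ell^{O(1)}$. In particular, polynomial delay is impossible.
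\item\label{pr:b} Unless $\mathrm P=\mathrm{NP}$, the circuits through two elements cannot be generated in output-polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
An even transversal is determined by its elements in the first $m-1$ legs, and these can be chosen freely. We can thus identify $\cS$ with $\{0,1\}^d$, where $d=2(m-1)$ for $\bB=\bD_m$ and $d=m-1$ for $\bB=\bS_m$. Given a CNF $\Psi$, add a bounded number of unused variables so that their number $d$ has the required form, and let $\cR$ be the set of satisfying assignments.

To decide whether a set is independent in $\bB[\cR]$, compute its nullity in $\bB^+$ by Gaussian elimination. If the nullity is $1$, find the unique circuit, and evaluate $\Psi$ if this circuit is in $\cS$. A straight-line program for this test can be constructed in time polynomial in $|\Psi|$.

For~\ref{pr:a}, take $\bB=\bD_m$, $A=\{e\}$ and $\kappa=K_0$. For~\ref{pr:b}, take $\bB=\bS_m$, $A=\{e,z\}$ and $\kappa=m$. In both cases, $|\cC(\bB[\cR],A)|=\kappa+|\cR|$. Run the assumed algorithm for as long as its time bound allows for a family of size $\kappa$. The formula is unsatisfiable if and only if the algorithm halts within this time having printed exactly $\kappa$ distinct circuits. In case~\ref{pr:a}, we have $\kappa\leq4m2^{d/2}$, so satisfiability is decided in time $2^{(1-\varepsilon/2)d}|\Psi|^{O(1)}$. In case~\ref{pr:b}, it is decided in polynomial time.
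\end{proof}

\subsection{Matroids given by a matrix}
\label{sec:matrix}

A linear representation removes the obstacle of Theorem~\ref{thm:two}.

\begin{theorem}\label{thm:matrix}
Let $\bM$ be given by a matrix over the rationals or over a fixed finite field, and let $e$ and $f$ be distinct elements. There is a randomized algorithm that prints only members of $\cC(\bM,\{e,f\})$, each at most once, and prints all of them with probability at least $1-2^{-n}$. The time from its $k$th output to the next output or to termination is $(k+1)\ell^{O(1)}$.
\end{theorem}

The proof evaluates symbolic determinants at random points, as in Lov\'asz~\cite{Lovasz}. Subtracting the known terms of a polynomial in order to find a new one is familiar from monomial enumeration~\cite{Strozecki10}. Here a single circuit may account for exponentially many monomials, and we remove all of them at once.

We may assume that the matrix has full row rank $r\geq1$ and, in the rational case, integer entries. Let $a_v$ be the column of $v$, and put $V'=V\setminus\{e,f\}$. We call $I\subseteq V'$ a \emph{link} if both $I+e$ and $I+f$ are bases. For a link $I$, the set $I\cup\{e,f\}$ has nullity $1$, and we denote its unique circuit by $C(I)$.

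\begin{lemma}\label{lem:link}
We have $\cC(\bM,\{e,f\})=\{C(I)\mid I\text{ is a link}\}$. For $C\in\cC(\bM,\{e,f\})$ and a link $I$, we have $C(I)=C$ if and only if $C\cap V'\subseteq I$.
\end{lemma}
\begin{proof}
As $I+e$ and $I+f$ are independent, $C(I)$ contains both $e$ and $f$. Conversely, let $C$ be a circuit containing $e$ and $f$. Extend $C-f$ to a basis, which has the form $I+e$ with $I\subseteq V'$. Since $C-e\subseteq I+f$, the set $I+f$ spans $e$, and is therefore also a basis. Thus $I$ is a link with $C(I)=C$. The second statement follows from the uniqueness of the circuit in $I\cup\{e,f\}$.
\end{proof}

Given $\cD\subseteq\cC(\bM,\{e,f\})$, call a link $I$ \emph{new} if $C(I)\notin\cD$. Take a variable $x_v$ for each $v\in V'$, and write $x^I=\prod_{v\in I}x_v$.

\begin{lemma}\label{lem:polynomial}
There is a polynomial $F_\cD$ whose monomials are exactly the products $x^I$ for the new links $I$. Over any extension field with at least $n$ elements, it can be evaluated by $(|\cD|+1)n^{O(1)}$ field operations.
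\end{lemma}
\begin{proof}
Let $G(x)=\sum_{v\in V'}x_va_va_v^\top$ and
\[
P(x)=\det\bigl(G(x)+a_ea_f^\top\bigr)-\det G(x).
\]
Writing $a_I$ for the matrix of the columns in $I$, we have $G(x)+a_ea_f^\top=[a_{V'},a_e]\,\mathrm{diag}(x,1)\,[a_{V'},a_f]^\top$. In the Cauchy--Binet expansion of this product, the terms that avoid the last column sum to $\det G(x)$. Hence
\[
P(x)=\sum_{I\subseteq V',\ |I|=r-1}\det[a_I,a_e]\cdot\det[a_I,a_f]\cdot x^I,
\]
and the coefficient of $x^I$ is nonzero precisely when $I$ is a link.

For $C\in\cD$, substitute $yx_v$ for $x_v$ for every $v\in C\cap V'$, and let $P_C(x)$ be the coefficient of $y^{|C|-2}$ in the result. It consists of the terms of $P$ with $C\cap V'\subseteq I$, which by Lemma~\ref{lem:link} are the terms with $C(I)=C$. Different circuits thus account for disjoint sets of terms, and $F_\cD=P-\sum_{C\in\cD}P_C$ has the required monomials. Each value of $P_C$ is obtained from at most $n$ values of $P$ by interpolation in $y$.
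\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:matrix}}]
In the rational case, let $\Gamma=[2^{4n}]$. In the finite case, let $\Gamma$ be an extension field of degree $4n$, which can be constructed in polynomial time~\cite{Shoup}. Let $\cD$ be the family of circuits printed so far.

To \emph{test} a set $X\subseteq V'$, evaluate $F_\cD$ at a point whose coordinates are $0$ outside $X$, and are chosen independently and uniformly from $\Gamma$ inside $X$. The set \emph{passes} if the value is nonzero. A set containing no new link never passes. A nonzero polynomial of degree at most $n$ vanishes at a random point with probability at most $n/|\Gamma|$~\cite{Schwartz,Zippel}. Hence a set containing a new link fails with at most this probability, in which case we say that the test \emph{errs}. In the rational case, determinants and interpolation are computed exactly with numbers of polynomial length. By Lemma~\ref{lem:polynomial}, a test therefore takes time $(|\cD|+1)\ell^{O(1)}$.

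The algorithm works in rounds. A round starts by testing $X=V'$, and the algorithm halts if this set fails. Otherwise, for each $v\in V'$ in turn, it tests $X-v$ and replaces $X$ by $X-v$ if this set passes. Throughout, $X$ contains a new link. If $|X|=r-1$ at the end, then $X$ is itself a new link, and the algorithm prints $C(X)$ and starts the next round. If $|X|>r-1$, it halts.

Every printed set is thus a new member of $\cC(\bM,\{e,f\})$, and the time bound holds because a round has at most $n$ tests. Suppose that no test errs. Then, whenever a new link exists, the final set $X$ is inclusionwise minimal among the sets containing one, so $|X|=r-1$. By Lemma~\ref{lem:link}, all circuits through $e$ and $f$ are printed. There are at most $2^n$ rounds, so some test errs with probability at most $2^n\cdot n\cdot n/2^{4n}\leq2^{-n}$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

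We showed that for matroids given by an oracle, the circuits through one element cannot be generated with polynomial delay, and those through two elements cannot be generated in output-polynomial time. Nor can all circuits be generated with polynomial delay in subexponential space. For matroids given by a matrix, the circuits through two elements can be generated in randomized incremental polynomial time.

The following questions remain open. The first cannot be answered negatively by counting queries, since $O(n)$ queries per circuit suffice.

\begin{qu}
Can all circuits of a matroid be generated with polynomial delay if exponential memory is allowed?
\end{qu}

\begin{qu}
Can all circuits of a matroid be generated in output-polynomial time and polynomial space?
\end{qu}

\begin{qu}
Can the circuits of a matroid given by a binary matrix be generated with polynomial delay? Can the algorithm of Theorem~\ref{thm:matrix} be derandomized?
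\end{qu}

\begin{thebibliography}{99}\itemsep0em

\bibitem{BBM}
K.~B\'erczi, E.~Boros, and K.~Makino.
Matroid Horn functions.
arXiv:2301.06642, 2023.

\bibitem{BorodinCook}
A.~Borodin and S.~Cook.
A time-space tradeoff for sorting on a general sequential model of computation.
\emph{SIAM J. Comput.}, 11:287--297, 1982.

\bibitem{Brylawski}
T.~Brylawski.
Constructions.
In N.~White, editor, \emph{Theory of Matroids}, pages 127--223. Cambridge University Press, 1986.

\bibitem{CS19}
F.~Capelli and Y.~Strozecki.
On the complexity of enumeration.
arXiv:1703.01928, 2017.

\bibitem{Crapo}
H.~H. Crapo.
Single-element extensions of matroids.
\emph{J. Res. Nat. Bur. Standards}, 69B:55--65, 1965.

\bibitem{GMPP}
T.~F.~A. de~Greef, S.~Masroor, M.~A. Peletier, and R.~A. Pendavingh.
Precision and sensitivity in detailed-balance reaction networks.
arXiv:1601.00108, 2016.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi.
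On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.}, 62:367--375, 2001.

\bibitem{JensenKorte}
P.~M. Jensen and B.~Korte.
Complexity of matroid property algorithms.
\emph{SIAM J. Comput.}, 11:184--190, 1982.

\bibitem{KBEGM}
L.~Khachiyan, E.~Boros, K.~Elbassioni, V.~Gurvich, and K.~Makino.
On the complexity of some enumeration problems for matroids.
\emph{SIAM J. Discrete Math.}, 19(4):966--984, 2006.

\bibitem{Lehman}
A.~Lehman.
A solution of the Shannon switching game.
\emph{J. Soc. Indust. Appl. Math.}, 12:687--725, 1964.

\bibitem{Lovasz}
L.~Lov\'asz.
On determinants, matchings, and random algorithms.
In \emph{Fundamentals of Computation Theory}, pages 565--574, 1979.

\bibitem{MS19}
A.~Mary and Y.~Strozecki.
Efficient enumeration of solutions produced by closure operations.
\emph{Discrete Math. Theor. Comput. Sci.}, 21(3), 2019.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
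Oxford University Press, second edition, 2011.

\bibitem{ReadTarjan}
R.~C. Read and R.~E. Tarjan.
Bounds on backtrack algorithms for listing cycles, paths, and spanning trees.
\emph{Networks}, 5:237--252, 1975.

\bibitem{Schwartz}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27:701--717, 1980.

\bibitem{Seymour81}
P.~D. Seymour.
Recognizing graphic matroids.
\emph{Combinatorica}, 1:75--78, 1981.

\bibitem{Seymour94}
P.~D. Seymour.
A note on hyperplane generation.
\emph{J. Combin. Theory Ser. B}, 61:88--91, 1994.

\bibitem{Shoup}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Math. Comp.}, 54:435--447, 1990.

\bibitem{Strozecki10}
Y.~Strozecki.
Enumeration of the monomials of a polynomial and related complexity classes.
In \emph{Mathematical Foundations of Computer Science}, pages 629--640, 2010.

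\bibitem{Strozecki11}
Y.~Strozecki.
Monadic second-order model-checking on decomposable matroids.
\emph{Discrete Appl. Math.}, 159:1022--1039, 2011. arXiv:0908.4499.

\bibitem{Zhu}
J.~Zhu.
Coatom enumeration in hypergraph Horn functions: rank-three representations of Horn model posets.
arXiv:2608.06820, 2026.

\bibitem{Zippel}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In \emph{Symbolic and Algebraic Computation (EUROSAM)}, pages 216--226, 1979.

\end{thebibliography}

\end{document}
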